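# A short proof of Kinser's theorem on representation rings of rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinser proved that the representation ring of a rooted tree quiver, modulo nilpotents, is a finite product of copies of $\mathbb Z$, and he gave an equivalent splitting principle for tensor powers. We give a short, self-contained proof of both statements over any field. It rests on one lemma that constructs morphisms into tree modules. The proof also gives an explicit exponent in the splitting principle, and shows that the nilradical is a nilpotent ideal.

## 1. Statements

Fix a field $K$ and a *rooted tree quiver* $Q$, that is, a finite tree with all arrows oriented towards a vertex $\sigma$. Representations are finite dimensional. The representation ring $R=R(Q)$ is the free abelian group on the isomorphism classes of indecomposable representations. Its sum is induced by $\oplus$, and its product by the pointwise tensor product.

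For a vertex $x$, let $Q_x$ be the subtree of vertices having a path to $x$. Write $V|_x$ for the restriction of $V$ to $Q_x$, and $\mathbf 1_x$ for the constant representation $K$ of $Q_x$. Representations of $Q_x$ are extended by zero to $Q$ when necessary. At most one arrow leaves each vertex, so we denote the linear map of every arrow by $\alpha$.

We use three constructions of Kinser [K]. Each is defined at $x$ in terms of the vertices $y$ with an arrow $y\to x$.

**Lattices.** Let $P_x=\bigsqcup_{y\to x}L_y$, a disjoint union of posets. Let $L_x$ be the set of down-sets of $P_x$, ordered by inclusion. At a source, $P_x=\varnothing$ and $L_x=\{\varnothing\}$. Put
$$L=\bigsqcup_x L_x,\qquad n=|P_\sigma|,\qquad c(N)=|P_\sigma\setminus N|\quad(N\in L_\sigma).$$
Write $\max M$ for the set of maximal elements of $M$. For $S\in\max M$, write $M-S$ for the down-set $M\setminus\{S\}$.

**Reduced representations.** For $M\in L_x$, the representation $\omega_M$ of $Q_x$ is a line $Ke_M$ at $x$. Away from $x$ it is $\bigoplus_{S\in\max M}\omega_S$, and $\alpha e_S=e_M$. In particular $\omega_{P_x}=\mathbf 1_x$.

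**Rank spaces.** For $M\in L_x$ and a representation $V$, put
$$V[M]=\bigcap_{S\in M}\alpha V[S]\ \subseteq V_x,\qquad r_M(V)=\dim V[M].$$
The empty intersection is $V_x$. Clearly $V[M]$ shrinks as $M$ grows. The same holds for $V[S]$, so
$$V[M]=\bigcap_{S\in\max M}\alpha V[S].\tag{1}$$

For a vector space $Z$, the representation $\omega_N\otimes Z$ is a direct sum of $\dim Z$ copies of $\omega_N$.

**Theorem A (splitting).** *Let $N\in L_\sigma$ and $l\ge\max(1,c(N))$. For $1\le i\le l$, let $V^i$ be a representation of $Q$, and let $Z_i\subseteq V^i[N]$ be a subspace with $Z_i\cap V^i[M]=0$ for all $M\supsetneq N$ in $L_\sigma$. Put $Z=Z_1\otimes\cdots\otimes Z_l$. Then*
$$V^1\otimes\cdots\otimes V^l=U\oplus W\qquad\text{with}\quad U\cong\omega_N\otimes Z,\quad U_\sigma=Z.$$

Kinser's splitting principle is the case in which all $V^i=V$, the element $N$ is maximal with $V[N]\neq0$, and $Z_i=V[N]$. In that case $W[N]=0$, by counting dimensions.

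**Theorem B (the ring).** *The map $r=(r_M)_{M\in L}\colon R\to\mathbb Z^L$ is a ring homomorphism sending the classes $[\omega_M]$ to a $\mathbb Z$-basis. Its kernel $I$ satisfies $I^{n!}=0$. Hence $I$ is the nilradical, and $R_{\rm red}\cong\mathbb Z^L$.*

Kinser states the ring theorem in terms of idempotents. For $M\in L_x$, with $\mu$ the Möbius function of $L_x$, put
$$\varepsilon_x=[\mathbf 1_x]-\sum_{y\to x}[\mathbf 1_y],\qquad w_M=\varepsilon_x[\omega_M],\qquad f_M=\sum_{N\in L_x,\ N\subseteq M}\mu(N,M)\,w_N.$$
An indecomposable $V$ has connected support, so it is a representation of $Q_x$ with $V_x\ne0$ for a unique $x$. Its *fine support* is the least $M\in L_x$ with $w_M[V]=\varepsilon_x[V]$. We show in §6 that this exists.

**Corollary C.** *The $f_M$ are orthogonal idempotents with sum $1$, and*
$$R=\prod_{M\in L}f_MR,\qquad f_MR=\mathbb Zf_M\oplus f_MI.$$
*If $V\not\cong\omega_M$ is indecomposable with fine support $M$, then $(f_M[V])^{n!}=0$.*

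### Previous work and what is new

The main result was conjectured by Derksen and proved by Kinser [K, §5]. He proved Theorem A for equal factors and an unspecified $l$. He proved Theorem B and Corollary C with the conclusion that the elements concerned are nilpotent, without a stated bound.

Later papers treat parts of the supporting theory. Decompositions of rooted tree modules are studied in [KM], [BBS] and [MK], and [BBS] simplifies Kinser's theory of reduced trees. Idempotents in representation rings are studied in [KS]. To my knowledge, Kinser's is the only previous proof of the main theorem.

That proof uses global tensor functors, Galois connections between the lattices of different trees, decomposition theorems for pullbacks and pushforwards, the theory of fine support, and a base change lemma. The ring theorem and the splitting principle are then proved together, by induction over a well-ordering of all rooted trees.

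The proof below uses none of this. Its new ingredient is Lemma 3, which removes one maximal element from $M$ at the cost of one tensor factor. Applying it $c(N)$ times gives Theorem A, and everything else follows formally. No quivers other than the subtrees $Q_x$ occur. The only outside results are Fitting's lemma and the Krull–Schmidt theorem. The exponents $c(N)$ and $n!$, and the nilpotence of the ideal $I$, also appear to be new.

Besides Kinser's definitions, we borrow two ideas. The use of different projections in different tensor factors occurs in [K, §5.3]. Decomposing $R$ by supports is due to Herschend; see [K, §4.1].

## 2. Elementary facts

"Induction on $x$" means induction on the size of $Q_x$. With the usual conventions for empty sums and intersections, sources need no separate treatment.

A morphism $V\to W$ of representations of $Q_x$ consists of a linear map $V_x\to W_x$ and morphisms $V|_y\to W|_y$, for $y\to x$, commuting with the arrows into $x$. Every functional $\psi$ on $V_x$ extends to a morphism $\hat\psi\colon V\to\mathbf 1_x$: at each vertex, compose $\psi$ with the map along the path to $x$.

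The following facts are in [K]. We include proofs.

**Lemma 1.** *Let $M,N\in L_x$, and let $V,W$ be representations of $Q_x$.*

(a) $(V\oplus W)[M]=V[M]\oplus W[M]$ *and* $(V\otimes W)[M]=V[M]\otimes W[M]$.

(b) $V[M]=\{f(e_M): f\in\operatorname{Hom}(\omega_M,V)\}$.

(c) $\omega_N[M]$ *is $Ke_N$ if $M\subseteq N$, and is $0$ otherwise.*

(d) $\omega_M$ *is indecomposable.*

*Proof.* Use induction on $x$.

(a) Images and intersections of subspaces commute with $\oplus$ and $\otimes$. For instance, $(A\otimes B)\cap(A'\otimes B')=(A\cap A')\otimes(B\cap B')$.

(b) A morphism with $e_M\mapsto v$ is a family of morphisms $g_S\colon\omega_S\to V|_y$ with $\alpha g_S(e_S)=v$. Here $S$ runs over $\max M$, and $y$ is the vertex with $S\in L_y$. By induction, such a family exists exactly when $v$ lies in the intersection (1).

(c) For $S\in P_x$, part (a) and induction give
$$\omega_N[S]=\operatorname{span}\{e_T:T\in\max N,\ T\ge S\}.\tag{2}$$
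So $\alpha\omega_N[S]$ is $Ke_N$ if $S\in N$, and is $0$ otherwise. Intersect over $S\in M$.

(d) Suppose $\omega_M=U\oplus W$. We may assume $W_x=0$. For $S\in\max M$, equation (2) gives $Ke_S=U[S]\oplus W[S]$. So $e_S$ lies in $U$ or in $W$, and it lies in $U$ because $\alpha e_S\neq0$. Hence $W_y=0$ for all $y\to x$. By induction and Krull–Schmidt, $W|_y$ is isomorphic to a sum of representations $\omega_S$ with $S\in L_y$, each nonzero at $y$. Therefore $W=0$. ∎

**Lemma 2.** *Let $N\in L_x$, let $V$ be a representation of $Q_x$, and let $Z\subseteq V[N]$ be a subspace. Suppose a morphism $g\colon V\to\omega_N\otimes Z$ satisfies $g(z)=e_N\otimes z$ for all $z\in Z$. Then $V$ has a direct summand $U\cong\omega_N\otimes Z$ with $U_x=Z$.*

*Proof.* Lemma 1(b), applied to a basis of $Z$, gives $f\colon\omega_N\otimes Z\to V$ with $f(e_N\otimes z)=z$. Then $gf$ is the identity at $x$. By Fitting's lemma, $\ker(gf)^k$ is a direct summand of $\omega_N\otimes Z$ for large $k$. By Lemma 1(d) and Krull–Schmidt it is a sum of copies of $\omega_N$. It vanishes at $x$, so it is zero. Thus $gf$ is invertible, and $V=\operatorname{im}f\oplus\ker g$. ∎

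## 3. The key lemma

**Lemma 3.** *Let $M\in L_x$ and $S\in\max M$. Let $V$ be a representation of $Q_x$, and let $p\colon V_x\to Z$ be a linear map vanishing on $\alpha V[S]$. Then there is a morphism*
$$\omega_M\otimes V\longrightarrow\omega_{M-S}\otimes Z\qquad\text{with}\qquad e_M\otimes v\longmapsto e_{M-S}\otimes p(v).$$

*Proof.* Use induction on $x$. Working one coordinate at a time, we may assume $Z=K$. Put $N=M-S$.

For $T\in N\cap L_y$, Lemma 1(c) gives $e_N\in\omega_N[N]\subseteq\alpha\omega_N[T]$. So by Lemma 1(b) there is a morphism
$$\iota_T\colon\omega_T\to\omega_N|_y\qquad\text{with}\qquad\alpha\iota_T(e_T)=e_N.$$

Away from $x$, the representation $\omega_M\otimes V$ is the direct sum of the $\omega_T\otimes V|_y$, where $y\to x$ and $T\in L_y\cap\max M$. It therefore suffices to find, for each such $T$, a morphism
$$g_T\colon\omega_T\otimes V|_y\to\omega_N|_y\qquad\text{with}\qquad\alpha g_T(e_T\otimes v)=\psi(v)\,e_N,\tag{3}$$
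where $\psi=p\alpha\colon V_y\to K$.

If $T\ne S$, then $T\in N$, and we take $g_T=\iota_T\otimes\hat\psi$.

If $T=S$, then $\psi$ vanishes on $V[S]=\bigcap_{E\in\max S}\alpha V[E]$. The annihilator of an intersection is the sum of the annihilators, so
$$\psi=\sum_{E\in\max S}\psi_E,\qquad\text{with }\psi_E\text{ vanishing on }\alpha V[E].$$
(If $S=\varnothing$, this says $\psi=0$.) By induction there are morphisms $h_E\colon\omega_S\otimes V|_y\to\omega_{S-E}$ with $h_E(e_S\otimes v)=\psi_E(v)e_{S-E}$. Each $S-E$ is strictly below $S$, so it belongs to $N$. Then $g_S=\sum_E\iota_{S-E}\,h_E$ satisfies (3). ∎

## 4. Proof of Theorem A

Put $c=c(N)$. Remove the elements of $P_\sigma\setminus N$ one at a time, always taking a maximal one. Since $N$ is a down-set, this gives a chain
$$P_\sigma=M_0\supset M_1\supset\cdots\supset M_c=N,\qquad M_i=M_{i-1}-S_i,\quad S_i\in\max M_{i-1}.$$
For $i>c$ put $M_i=N$.

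For $i\le c$, the down-set $N_i=N\cup\{T:T\le S_i\}$ strictly contains $N$. Since $Z_i\subseteq V^i[N]$,
$$Z_i\cap\alpha V^i[S_i]=Z_i\cap V^i[N_i]=0.$$
So there is a projection $p_i\colon V^i_\sigma\to Z_i$ vanishing on $\alpha V^i[S_i]$. For $i>c$, let $p_i$ be any projection onto $Z_i$.

For every $i$ there is a morphism
$$\omega_{M_{i-1}}\otimes V^i\to\omega_{M_i}\otimes Z_i,\qquad e_{M_{i-1}}\otimes v\mapsto e_{M_i}\otimes p_i(v).$$
For $i\le c$ this is Lemma 3. For $i>c$ take $\mathrm{id}\otimes\hat p_i$, with $\hat p_i$ defined coordinatewise.

Now $\omega_{M_0}=\mathbf 1_\sigma$ is the tensor unit. Applying these morphisms in turn gives
$$g\colon V^1\otimes\cdots\otimes V^l\to\omega_N\otimes Z,$$
whose component at $\sigma$ is $p_1\otimes\cdots\otimes p_l$. Thus $g(z)=e_N\otimes z$ for $z\in Z$. By Lemma 1(a), $Z\subseteq(V^1\otimes\cdots\otimes V^l)[N]$, and Lemma 2 finishes the proof. ∎

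## 5. Proof of Theorem B

By Lemma 1(a) and (c), $r$ is a ring homomorphism and $r_M(\omega_M)=1$. If $M\in L_x$, $N\in L_z$ and $r_M(\omega_N)\neq0$, then either $Q_x\subsetneq Q_z$, or $x=z$ and $M\subseteq N$. So the matrix $(r_M(\omega_N))$ is unitriangular in a suitable order. Hence the $r(\omega_N)$ form a basis of $\mathbb Z^L$. In particular the $\omega_N$ are pairwise non-isomorphic.

For $0\le k\le n+1$, let $\mathcal C_k$ be the class of representations $V$ such that $V[M]=0$ for all $M\in L_\sigma$ with $c(M)<k$. Let $G_k\subseteq R$ be its additive span. Then $G_0=R$, and $G_{n+1}$ is spanned by representations vanishing at $\sigma$.

Fix $k\le n$ and put $l=\max(1,k)$. Let $V=V^1\otimes\cdots\otimes V^l$ with all $V^i\in\mathcal C_k$. For each $N$ with $c(N)=k$, Theorem A applies with $Z_i=V^i[N]$. It shows that $\omega_N^{\oplus r_N(V)}$ is a summand of $V$. By Krull–Schmidt,
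$$V\cong W\oplus\bigoplus_{c(N)=k}\omega_N^{\oplus r_N(V)}$$
for some $W$. Applying $r_M$ to both sides gives $r_M(W)=0$ whenever $c(M)\le k$, so $W\in\mathcal C_{k+1}$. By linearity,
$$a-\sum_{c(N)=k}r_N(a)[\omega_N]\in G_{k+1}\qquad\text{for all }a\in(G_k)^l.$$
In particular $(I\cap G_k)^l\subseteq I\cap G_{k+1}$. Taking $k=0,1,\dots,n$ in turn gives $I^{n!}\subseteq G_{n+1}$.

Finally, use induction on the size of $Q$. For $y\to\sigma$, restriction $R(Q)\to R(Q_y)$ is a ring homomorphism taking $I$ into the corresponding ideal for $Q_y$. Since $|P_y|\le|L_y|\le n$, it kills $I^{n!}$. But every element of $G_{n+1}$ is the sum of its restrictions to these $Q_y$. Hence $I^{n!}=0$. As $\mathbb Z^L$ is reduced, $I$ is the nilradical. ∎

## 6. Proof of Corollary C

**The elements $\varepsilon_x$.** We have $[\mathbf 1_x][W]=[W|_x]$, so
$$\varepsilon_x[W]=0\quad\text{whenever }W_x=0.\tag{4}$$
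Thus $\varepsilon_x[\mathbf 1_z]=0$ if $x\notin Q_z$, while clearly $\varepsilon_x[\mathbf 1_z]=\varepsilon_x$ if $x\in Q_z$. It follows that $\varepsilon_x\varepsilon_z=\delta_{xz}\varepsilon_x$. In the same way, $r_N(\varepsilon_z)=\delta_{xz}$ for $N\in L_x$. The sum of all the $\varepsilon_x$ telescopes to $1$.

**The elements $f_M$.** Let $M,N\in L_x$ and let $l$ be large. By Lemma 1, the representation $V=\omega_M\otimes\omega_N$ has $V[T]\ne0$, for $T\in L_x$, exactly when $T\subseteq M\cap N$. Theorem A for $Q_x$ gives $V^{\otimes l}\cong\omega_{M\cap N}\oplus W$. Here $W_x=0$, because $\dim V_x=1$. By (4), $(w_Mw_N)^l=w_{M\cap N}$. The same argument with $V=\omega_M$ gives $w_M^l=w_M$. Hence
$$w_Mw_N=w_{M\cap N}.\tag{5}$$

So the span $A$ of all the $w_M$ is a subring, containing $1=\sum_xw_{P_x}$. By Lemma 1(c) and Möbius inversion, the $f_M$ span $A$ and satisfy $r_N(f_M)=\delta_{NM}$ for all $M,N\in L$. Thus $r\colon A\to\mathbb Z^L$ is a ring isomorphism, and the $f_M$ are orthogonal idempotents with sum $1$.

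For $a\in R$, the element $f_Ma-r_M(a)f_M$ lies in $I\cap f_MR=f_MI$. Therefore $f_MR=\mathbb Zf_M\oplus f_MI$, the sum being direct because $r_M(f_M)=1$.

**Fine support.** Let $V$ be an indecomposable representation of $Q_x$ with $V_x\ne0$. The set of $M\in L_x$ with $w_M[V]=\varepsilon_x[V]$ contains $P_x$ and, by (5), is closed under intersection. So it has a least element $M$.

The equation $w_M[V]=\varepsilon_x[V]$ shows that $[\omega_M\otimes V]-[V]$ is a combination of representations vanishing at $x$. So, up to isomorphism, $V$ is the only indecomposable summand of $\omega_M\otimes V$ that is nonzero at $x$.

Suppose $0\ne v\in V[M]$, and choose a functional $\psi$ on $V_x$ with $\psi(v)=1$. Apply Lemma 2 to the line spanned by $e_M\otimes v$ and the morphism $\mathrm{id}\otimes\hat\psi\colon\omega_M\otimes V\to\omega_M$. It shows that $\omega_M$ is a summand of $\omega_M\otimes V$, so $V\cong\omega_M$.

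Consequently, if $V\not\cong\omega_M$ then $r_M(V)=0$. Then $f_M[V]\in I$, and its $n!$-th power is zero. ∎

## 7. Remarks

**Agreement with Kinser's definitions.** Our $L_x$ is the lattice of [K, §2.3]. The recursion for $\omega_M$ is the linearization of the recursion for his reduced tree $Q_M$ [K, §§2.4, 3.1]. Formula (1) is the recursion for his functor $\operatorname{rank}_M$ displayed in [K, §2.5]. His ring $R_\sigma$ in [K, §4.2] is $\varepsilon_\sigma R$, because a connected subquiver avoiding $\sigma$ lies in exactly one $Q_y$ with $y\to\sigma$. So the idempotents $f_M$ and the fine support also agree with his. These identifications play no part in the proofs.

**The exponent $c(N)$ cannot be lowered in general.** Let $Q$ have $n\ge2$ sources, each joined directly to $\sigma$, so that $P_\sigma=\{1,\dots,n\}$ is an antichain. Suppose $K$ contains distinct elements $t_1,\dots,t_n$. Let $V$ consist of $K^2$ and the lines spanned by $v_i=(1,t_i)$. Then $N=\{1\}$ is maximal with $V[N]\ne0$, and $c(N)=n-1$.

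A splitting of $V^{\otimes l}$ as in Theorem A, with $Z_i=V[N]$, gives a functional $\lambda$ that is nonzero on $v_1^{\otimes l}$ and zero on $v_i^{\otimes l}$ for $i\ge2$. The nonzero polynomial $\lambda((1,t)^{\otimes l})$ has degree at most $l$ and at least $n-1$ roots. Hence $l\ge n-1$.

**Summands of tensor powers.** For any $V$, the product $\prod_{M\in L}([V]-r_M(V))$ lies in $I$. So $[V]$ satisfies a monic integer polynomial of degree $d=|L|\cdot n!$. Hence every indecomposable summand of any tensor power of $V$ already occurs in some $V^{\otimes j}$ with $0\le j<d$. This makes effective the finiteness corollary at the end of [K, §5].
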